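\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{S^{n-1}}
\newcommand{\F}{{\bf F}}
\newcommand{\g}{{\bf g}}
\newcommand{\h}{{\bf h}}
\newcommand{\V}{{\cal V}}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\cu}{{\rm curl}\,}

\title{Maz'ya's $L^1$-inequality for discontinuous integrands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begingroup
\narrower\noindent
{\it Abstract.} Maz'ya's estimate of a weighted integral of $\Phi(\nabla u)$ by the $L^1$-norm of $\Delta u$ is shown to require no continuity of the homogeneous function $\Phi$. For every degree of homogeneity $q\in[1,n/(n-1)]$, the estimate in $\R^n$ holds if and only if $\Phi$ is bounded on the unit sphere and has zero mean there. The gradient can be replaced by any field with integrable divergence and curl. A criterion for piecewise smooth domains is also given.
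\par
\endgroup

\bigskip\noindent
{\small\it Mathematics Subject Classification (2020)}: 42B20, 42B25, 46E35

\medskip\noindent
{\small\it Key words}: $\Phi$-inequalities, Newtonian potential, Lipschitz truncation, div--curl systems

\section{Introduction}

The gradient of a function with integrable Laplacian need not belong to $L^{n/(n-1)}$. Bourgain and Brezis \cite{BB} showed that for vector functions a divergence constraint restores this inclusion, and Maz'ya found that cancellation in the integrand can play a similar role. Theorem 1 of his paper \cite{M1} concerns the inequality
\begin{equation}\label{maz}
\sup_{R>0}\Bigl|\int_{|x|<R}\Phi(\nabla u)\,|x|^{n(q-1)-q}dx\Bigr|\le C\Bigl(\int|\Delta u|\,dx\Bigr)^q,
\end{equation}
where $\Phi$ is positively homogeneous of degree $q\in[1,\frac n{n-1})$ and Lipschitz on the unit sphere. It states that (\ref{maz}) is equivalent to
\begin{equation}\label{mean}
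\int_{\Sp}\Phi(\omega)\,d\omega=0 .
\end{equation}
The case $q=n/(n-1)$ was conjectured in \cite{M1}. Stolyarov settled it for the integral over $\R^n$ in \cite{S1}, and showed in \cite{S2} that on a smooth bounded domain one needs cancellation on every hemisphere. Long and Zou treated plane domains with corners \cite{LZ1} and then characterized the critical inequality on arbitrary measurable sets by a test on point masses \cite{LZ2}. These papers allow general homogeneous kernels, and \cite{D}, \cite{LZ2} allow vector-valued sources.

\smallskip

The criteria of \cite{M1}, \cite{S1}, \cite{S2}, \cite{LZ1}, \cite{LZ2} all assume that $\Phi$ is Lipschitz on the sphere. Their proofs compare the potential, scale by scale, with that of a point mass, and estimate the change of $\Phi$ pointwise. The errors of this comparison are merely summable over the scales, so a weaker modulus of continuity is of no use in such an argument. For systems, the inequality itself fails under any weaker modulus (see Remark 3).

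\smallskip

The purpose of this article is to prove that Maz'ya's inequality nevertheless needs no regularity of $\Phi$. By Theorem 1, for a Borel function $\Phi$, positively homogeneous of any degree $q\in[1,\frac n{n-1}]$, the estimate
$$
\Bigl|\int\Phi(\F)\,|x|^{n(q-1)-q}dx\Bigr|\le C\Bigl(\int\bigl(|\dv\F|+|\cu\F|\bigr)dx\Bigr)^q
$$
holds if and only if $\Phi$ is {\it bounded} on the sphere and satisfies (\ref{mean}). To my knowledge, this is new even for $\F=\nabla u$ and H\"older continuous $\Phi$, for each $n$ and $q$. It implies, for example, that the directions of a field are equidistributed in total variation: for every Borel set $\Sigma\subset\Sp$,
\begin{equation}\label{equi}
\Bigl|\int_{\F/|\F|\in\Sigma}|\F|^{\frac n{n-1}}dx-\frac{|\Sigma|}{|\Sp|}\int|\F|^{\frac n{n-1}}dx\Bigr|
\le c(n)\bigl(\|\dv\F\|+\|\cu\F\|\bigr)^{\frac n{n-1}}.
\end{equation}
Theorem 2 removes the Lipschitz condition from the criterion of Long and Zou in the case of the Laplacian and piecewise smooth domains. As a result, the Borel functions $\Phi$ satisfying (\ref{maz}) are described completely, the critical exponent included. General kernels and arbitrary measurable sets are not treated here.

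\smallskip

The new point is Lemma 3. The field $x|x|^{-n}+\g(x)$ has the same direction as $x+|x|^n\g(x)$, and the Jacobian of the latter mapping differs from one by $O(|\g|+|\dv\g|+|D\g|^2)$. After a Lipschitz truncation of $\g$, this error is controlled by the $L^1$-norms of the divergence and curl. A change of variables then replaces the pointwise estimate of $\Phi$.

\smallskip

Throughout, $n\ge2$,
$$p=\frac n{n-1},\qquad K(x)=\frac x{|x|^n},\qquad B_R=\{|x|<R\},\qquad A=\{1/2<|x|<2\}.$$
Integrals without a specified domain are over $\R^n$. The symbol $\|\cdot\|$ means the total variation of a measure, in particular the $L^1$-norm of a function. Constants denoted by $c$ depend only on $n$ and $q$.

\section{Inequality for vector functions}

We write $\cu\F=(\partial_jF_i-\partial_iF_j)_{i,j=1}^n$. Let $\V$ be the space of locally integrable fields $\F:\R^n\to\R^n$ whose divergence and curl are finite measures and which satisfy $R^{-n}\int_{B_R}|\F|\,dx\to0$ as $R\to\infty$. Put
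$$[\F]=\|\dv\F\|+\|\cu\F\|.$$
If $u$ is the Newtonian (for $n=2$, logarithmic) potential of $f\in L^1$, then $\nabla u\in\V$ and $[\nabla u]=\|f\|$.

\medskip

{\bf Theorem 1.} {\it Let $1\le q\le p$ and let $\Phi:\R^n\to\R$ be a Borel function, positively homogeneous of degree $q$.

$(i)$ Suppose that $\Phi$ is bounded on $\Sp$ and satisfies $(\ref{mean})$. Then
\begin{equation}\label{main}
\Bigl|\int\Phi(\F)\,|x|^{n(q-1)-q}dx\Bigr|\le C\,[\F]^q
\end{equation}
with $C=c\sup_{\Sp}|\Phi|$, for every $\F\in\V$ such that the integral converges absolutely. If $q<p$, then for all $\F\in\V$
\begin{equation}\label{ann}
\sup_{0<\rho<R<\infty}\Bigl|\int_{\rho<|x|<R}\Phi(\F)\,|x|^{n(q-1)-q}dx\Bigr|\le C\,[\F]^q.
\end{equation}

$(ii)$ Conversely, suppose that the integral in $(\ref{main})$ converges absolutely and $(\ref{main})$ holds with a fixed $C$ whenever $\F=\nabla u$ and $u\in C^{1,1}$ has compact support. Then $\Phi$ is bounded on $\Sp$ and satisfies $(\ref{mean})$.}

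\medskip

{\bf Remark 1.} Letting $\rho\to0$ in (\ref{ann}), we get (\ref{maz}) whenever the integral there exists, at least as an improper one. Boundedness is meant at every point of the sphere. Values of $\Phi$ on a null set matter, because $\nabla u$ can have constant direction on an open set.

\medskip

{\bf Proof of Theorem 1.} We begin with $(ii)$. Take $\psi\in C_0^\infty(1/2,2L)$ which increases to $1$, equals $1$ on $[1,L]$, and then decreases. The field $\F=\psi(|x|)K(x)$ is the gradient of a radial function in $C_0^\infty$, and $[\F]=2|\Sp|$. The integrand in (\ref{main}) equals $\psi(|x|)^q|x|^{-n}\Phi(x/|x|)$. Thus $\Phi\in L^1(\Sp)$, and (\ref{mean}) follows as $L\to\infty$.

Now fix $\theta\in\Sp$ and let $d(x)$ be the distance from $x$ to the half-ball $\{|z|\le1,\ z\cdot\theta\ge0\}$. Put $u=\gamma(d)$, where $\gamma$ is smooth and nonincreasing, $\gamma=1$ on $[0,1]$ and $\gamma=0$ on $[2,\infty)$. The nearest point projection $\pi$ onto a convex set is Lipschitz, so $u\in C^{1,1}$. The norm $\|\Delta u\|$ does not depend on $\theta$. Writing $x=\pi(x)-t\omega$ with $t=d(x)$ and $\omega\in\Sp$, we have $\nabla u=|\gamma'(t)|\,\omega$. The support of $\nabla u$ lies in $\{1\le|x|\le3\}$ and splits into three parts.

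If $\pi(x)$ is an inner point of the flat face, then $\omega=\theta$. This part contributes $c_0\Phi(\theta)$ to the integral in (\ref{main}), with $c_0=c_0(n,q)>0$. If $\pi(x)$ is an inner point of the spherical face, then $dx=(1+t)^{n-1}dt\,d\omega$. If $\pi(x)$ is on the edge, then $\omega\cdot\theta\ge0$ and, apart from a null set, $\pi(x)=-\omega'/|\omega'|$, where $\omega'=\omega-(\omega\cdot\theta)\theta$. In cylindrical coordinates one finds
$$dx=t\,\bigl(t+|\omega'|^{-1}\bigr)^{n-2}dt\,d\omega,\qquad |\omega'|\ge|\omega-\theta|/\sqrt2 .$$
Consequently, for every $\theta\in\Sp$,
\begin{equation}\label{boot}
|\Phi(\theta)|\le c\,C+c\int_{\Sp}\frac{|\Phi(\omega)|}{|\omega-\theta|^{n-2}}\,d\omega.
\end{equation}
Since $(n-2)p<n-1$, the kernel belongs to $L^p(\Sp)$ in each variable. By Young's inequality, (\ref{boot}) improves $\Phi\in L^s(\Sp)$ to $\Phi\in L^{s_1}(\Sp)$ with $1/s_1=1/s-1/n$. After $n-1$ steps we have $\Phi\in L^n(\Sp)$. Then (\ref{boot}) and H\"older's inequality bound $\Phi$ at every point. This proves $(ii)$.

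\smallskip

We pass to $(i)$, assuming that $|\Phi|\le1$ on $\Sp$ and $\F\ne0$. Introduce the matrix-valued measure
$$\mu=|\Sp|^{-1}\bigl((\dv\F)\,{\rm Id}+\cu\F\bigr)$$
and let $|\mu|$ be its variation with respect to the operator norm, so that $\|\mu\|\le c\,[\F]$. Almost everywhere,
\begin{equation}\label{rep}
\F(x)=\int d\mu(z)\,K(x-z),\qquad |\F(x)|\le I(x):=\int\frac{d|\mu|(z)}{|x-z|^{n-1}}<\infty .
\end{equation}
Indeed, both sides of the first formula have the same Laplacian, and $\int_{B_R}I\,dx\le cR\|\mu\|$. Their difference therefore vanishes by the mean value property. Set
$$M=\int\frac{d|\mu|(z)}{(1+|z|)^{n-1}},\qquad E=\int\frac{|z|\,d|\mu|(z)}{(1+|z|)^{n}},\qquad a_0=\int\frac{d\mu(z)}{(1+|z|)^{n-1}}.$$
Let $a=a_0$ if $n=2$, and let $a$ be the symmetric part of $a_0$ if $n\ge3$. Then $a$ is a scalar multiple of a rotation. It is a scalar matrix if $n\ge3$ or $\cu\F=0$. Clearly $|a|\le M$ and $E\le M$.

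Fix a radial function $\chi\in C_0^\infty(A)$ with $\chi\ge0$ and $\int_0^\infty\chi(x/r)\,dr/r=1$ for $x\neq0$. Put $\chi_q=\chi\,|x|^{n(q-1)-q}$, so that $\chi_p=\chi$. By an {\it $\ell$-cone} we mean a Borel set whose boundary lies in the union of $\ell$ hyperplanes through the origin. Thus $\R^n$ is a $0$-cone, and this is the only case needed in the present section. The following lemma, proved in Section 3, does not use (\ref{mean}).

\medskip

{\bf Lemma 1.} {\it Let $|\Phi|\le1$ on $\Sp$ and $\F\in\V$, $\F\ne0$.

$(i)$ If $q<p$, then $\|\F\|_{L^q(A)}\le cM$ and
\begin{equation}\label{L1a}
\Bigl|\int\chi_q\bigl(\Phi(\F)-\Phi(aK)\bigr)dx\Bigr|\le c\,EM^{q-1}.
\end{equation}

$(ii)$ Let $q=p$ and let $H$ be an $\ell$-cone. If $\ell>0$, assume that $\cu\F=0$. Then for every measurable set $G$}
\begin{equation}\label{L1b}
\Bigl|\int_G\chi\Bigl(\frac{\Phi(\F)}{|x|^{n-1}I}-\frac{\Phi(aK)}M\Bigr)dx\Bigr|
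\le c\,(\ell+1)EM^{p-2}+c\,|A\cap(G\triangle H)|\,M^{p-1}.
\end{equation}

\smallskip

We apply the lemma to the fields $\F_{y,r}(x)=r^{n-1}\F(y+rx)$. The measure associated with $\F_{y,r}$ is the image of $\mu$ under $z\mapsto(z-y)/r$. Denote the corresponding quantities by $I_{y,r}$, $M(y,r)$, $E(y,r)$ and $a(y,r)$. In particular,
$$M(y,r)=\int\Bigl(\frac r{r+|z-y|}\Bigr)^{n-1}d|\mu|(z)\in(0,\|\mu\|\,].$$
Differentiation gives
\begin{equation}\label{der}
r\,\partial_rM=(n-1)E,\qquad|\partial_ra|\le\partial_rM .
\end{equation}
Since $(n-1)(p-1)=1$, we obtain for every $y$
\begin{equation}\label{sum}
\int_0^\infty E\,\frac{dr}r\le\|\mu\|,\qquad\int_0^\infty EM^{p-2}\,\frac{dr}r\le\|\mu\|^{p-1}.
\end{equation}
Moreover, (\ref{mean}) and the form of the matrix $a$ imply
\begin{equation}\label{zero}
\int\chi_q\,\Phi(aK)\,dx=0 .
\end{equation}

Let $q<p$. As in \cite{M1}, we use annuli centred at the origin. By (\ref{L1a}) and (\ref{zero}),
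$$\Bigl|\int\chi(x/r)\,\Phi(\F)\,|x|^{n(q-1)-q}dx\Bigr|=\Bigl|\int\chi_q\,\Phi(\F_{0,r})\,dx\Bigr|\le c\,E(0,r)\,\|\mu\|^{q-1}.$$
We integrate over $(\rho,R)$ with respect to $dr/r$ and use (\ref{sum}). The function $\int_\rho^R\chi(x/r)\,dr/r$ takes values in $[0,1]$ and differs from the indicator of $\{\rho<|x|<R\}$ only on $\rho A\cup RA$. By the first assertion of Lemma 1 $(i)$, each of these two annuli contributes at most $c\|\mu\|^q$. This proves (\ref{ann}), and (\ref{main}) follows by dominated convergence.

Let $q=p$. Now we average over the centres of the annuli with respect to $|\mu|$. This step and the second estimate in (\ref{sum}) are variants of the source-centred normalization and the summation lemma of Long and Zou \cite[Section 2]{LZ2}. They divide by the mass of a single shell, while we divide by the whole potential $I$. For almost all $x$,
$$1=\int d|\mu|(y)\int_0^\infty\frac{\chi((x-y)/r)}{|x-y|^{n-1}I(x)}\,\frac{dr}r .$$
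Let $\Phi(\F)$ be integrable over a measurable set $\Omega$, and put $\Omega_{y,r}=(\Omega-y)/r$. Fubini's theorem and the relation $(n-1)p=n$ give
\begin{equation}\label{fub}
\int_\Omega\Phi(\F)\,dx=\int d|\mu|(y)\int_0^\infty J(y,r)\,\frac{dr}r,\qquad
J(y,r)=\int_{\Omega_{y,r}}\frac{\chi\,\Phi(\F_{y,r})}{|x|^{n-1}I_{y,r}}\,dx,
\end{equation}
with absolute convergence. For $\Omega=\R^n$, (\ref{L1b}) with $G=H=\R^n$ and (\ref{zero}) show that $|J|\le cEM^{p-2}$. By (\ref{sum}), the modulus of the integral in (\ref{fub}) is at most $c\|\mu\|^p$. $\square$

\section{Estimates on an annulus}

We first need a Lipschitz truncation in the manner of Acerbi and Fusco \cite{AF}. The full derivative of our field is not controlled in $L^1$, so a maximal singular integral is added to the maximal function. Pointwise and Lusin-type estimates of this kind for potentials of measures are known (see \cite{ABC}, \cite{BC}). We prove the version required here.

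\medskip

{\bf Lemma 2.} {\it There is $\delta_0=\delta_0(n)>0$ with the following property. Let $\h\in C_0^\infty(B_3)$ and $\delta:=[\h]\le\delta_0$. Then there is a Lipschitz field $\g$, vanishing for $|x|\ge4$, such that $|\g|\le1$, the Lipschitz constant of $|x|^n\g$ is at most $1/2$, and
\begin{equation}\label{tr1}
|\{\g\ne\h\}|+\int\bigl(|\g|+|\dv\g|+|D\g|^2\bigr)dx\le c\,\delta .
\end{equation}
If $\cu\h=0$, then in addition, for every $\nu\in\Sp$,}
\begin{equation}\label{tr2}
\int_{x\cdot\nu=0}|\g\cdot\nu|\,dS\le c\,\delta .
\end{equation}

\smallskip

{\bf Proof.} By (\ref{rep}), $\h(x)=\int m(z)K(x-z)\,dz$ with a matrix function $m\in C_0^\infty(B_3)$ such that $\|m\|\le c\delta$. Put
$$N(x)=\sup_{r>0}\Bigl(r^{-n}\int_{|z-x|<r}|m(z)|\,dz+\Bigl|\int_{|z-x|>r}m(z)\,DK(x-z)\,dz\Bigr|\Bigr).$$
The entries of $DK$ are smooth off the origin, homogeneous of degree $-n$, and have zero spherical means. The maximal truncated singular integrals with such kernels and the Hardy--Littlewood maximal operator are of weak type $(1,1)$ (see \cite{St}, Ch.~II, Theorem 4 and Ch.~I, Theorem 1). Hence
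\begin{equation}\label{weak}
|\{N>\varepsilon\}|\le c\,\delta/\varepsilon\qquad\hbox{for all }\varepsilon>0 .
\end{equation}

Let $d=|x-y|>0$ and
$$\h_1(\xi)=\int_{|z-y|>2d}m(z)K(\xi-z)\,dz .$$
Decomposing the balls $\{|z-y|\le2d\}$ and $\{|z-x|\le3d\}$ into dyadic annuli, we get
$$|\h(y)-\h_1(y)|\le c\,dN(y),\qquad|\h(x)-\h_1(x)|\le c\,dN(x).$$
For $|\xi-y|\le d$,
$$|D\h_1(\xi)|\le|D\h_1(y)|+c\,d\int_{|z-y|>2d}\frac{|m(z)|\,dz}{|z-y|^{n+1}}\le c\,N(y).$$
Therefore
\begin{equation}\label{two}
|\h(y)-\h_1(x)|\le c\,dN(y),\qquad|\h(y)-\h(x)|\le c\,d\,\bigl(N(x)+N(y)\bigr).
\end{equation}

The set $X=\{N\le\varepsilon\}$ is closed, because $N$ is a supremum of continuous functions. By (\ref{two}), the restriction of $\h$ to $X$ extends, component by component, to a field $\g$ on $\R^n$ with Lipschitz constant $c\varepsilon$. For $|x|\ge4$ we have $N(x)\le c\delta$. Thus, if $\delta_0$ is a small multiple of $\varepsilon$, these points belong to $X$ and $\g$ vanishes there. We fix $\varepsilon=\varepsilon(n)$ so small that $|\g|\le1$, $|D\g|\le1$, and the Lipschitz constant of $|x|^n\g$ is at most $1/2$.

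By (\ref{weak}), $|\R^n\setminus X|\le c\delta$. Since $D\g=D\h$ almost everywhere on $X$, it follows that $[\g]\le c\delta$. Formula (\ref{rep}) for $\g$ gives $\|\g\|\le c\delta$. By Plancherel's theorem and the boundedness of $D\g$,
$$\int|D\g|^2dx\le c\int\bigl(|\dv\g|^2+|\cu\g|^2\bigr)dx\le c\,[\g]\le c\,\delta .$$
This proves (\ref{tr1}).

If $\cu\h=0$, then $m$ is scalar. For $x\notin X$ we use the first inequality in (\ref{two}), with $y$ a point of $X$ nearest to $x$. Since $\g(y)=\h(y)$, we obtain
$$|\g(x)\cdot\nu|\le c\,{\rm dist}(x,X)+\int|m(z)|\,|K(x-z)\cdot\nu|\,dz .$$
This is also true for $x\in X$. Integrate it over the hyperplane $x\cdot\nu=0$. The segments $\{x+t\nu:|t|<{\rm dist}(x,X)\}$ do not meet $X$, so the first term contributes at most $c\,|\R^n\setminus X|$. The integral of $|K(x-z)\cdot\nu|$ is the solid angle subtended by the hyperplane at $z$, which is at most $|\Sp|/2$. This gives (\ref{tr2}). $\square$

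\medskip

Fix a continuous function $\tau:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2^n]$ and to $0$ on $[2^{n+1},\infty)$.

\medskip

{\bf Lemma 3.} {\it Let $\Phi$ be a Borel function, positively homogeneous of degree $q$, with $|\Phi|\le1$ on $\Sp$, and let $\Psi(\xi)=\Phi(\xi)\tau(|\xi|)$. Let $\h\in\V$ have compact support in $B_3$ and let $H$ be an $\ell$-cone. If $\ell>0$, assume that $\cu\h=0$. Then}
\begin{equation}\label{key}
\Bigl|\int_H\chi_q\bigl(\Psi(K+\h)-\Phi(K)\bigr)dx\Bigr|\le c\,(\ell+1)\,[\h].
\end{equation}

\smallskip

{\bf Proof.} First let $\h$ be smooth, and put $\delta=[\h]$. The integrand is bounded by $c$ and supported in $A$. So we may assume that $\delta\le\delta_0$ and replace $\h$ by the field $\g$ of Lemma 2, with an error $O(\delta)$. Put
$$Y(x)=|x|^n\g(x),\qquad P(x)=x+Y(x),\qquad\eta(x)=\chi_q(x)\,|x|^{-nq}.$$
The mapping $P$ is a bi-Lipschitz homeomorphism of $\R^n$ with positive Jacobian, equal to the identity outside $B_4$. On $A$ we have $|K+\g|\le2^n$ and $K+\g=|x|^{-n}P$. By homogeneity,
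$$\chi_q\Psi(K+\g)=\eta(x)\,\Phi(P(x)),\qquad\chi_q\Phi(K)=\eta(x)\,\Phi(x).$$
Furthermore, $|\eta(P(x))-\eta(x)|\le c\,|\g(x)|$ and
$$|\det DP-1|\le|\dv Y|+c\,|DY|^2\le c\,\bigl(|\g|+|\dv\g|+|D\g|^2\bigr).$$
As $|\Phi(P)|\le c$ on $B_4$, estimate (\ref{tr1}) and the change of variables formula yield
$$\int_H\eta\,\Phi(P)\,dx=\int_H\eta(P)\,\Phi(P)\det DP\,dx+O(\delta)=\int_{P(H)}\eta\,\Phi\,dx+O(\delta).$$

It remains to show that $|P(H)\triangle H|\le c\,\ell\delta$. This set is the image under $P$ of the set of those $x$ for which exactly one of the points $x$, $P(x)$ lies in $H$. For such $x$, the segment joining these points meets one of the $\ell$ hyperplanes. Let $\nu$ be its unit normal and let $x'$ be the projection of $x$ onto it. Then
$$|x\cdot\nu|\le|Y(x)\cdot\nu|\le|Y(x')\cdot\nu|+\tfrac12|x\cdot\nu|,$$
that is, $|x\cdot\nu|\le2|Y(x')\cdot\nu|$. By (\ref{tr2}), these points form a set of measure at most $c\delta$. Thus (\ref{key}) holds for smooth $\h$.

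Mollification does not increase $[\h]$ and preserves the condition $\cu\h=0$. Hence (\ref{key}) holds for general $\h$ if $\Phi$ is continuous, since $\Psi$ is then bounded and continuous. For fixed $\h$ and $H$, the integral in (\ref{key}) has the form $\int_{\Sp}\Phi\,d\sigma$, where $\sigma$ is a finite signed Borel measure independent of $\Phi$. The estimate for continuous $\Phi$ means that $\|\sigma\|\le c(\ell+1)[\h]$, and this gives (\ref{key}) for Borel $\Phi$. $\square$

\medskip

{\bf Proof of Lemma 1.} Let $A'=\{1/3<|x|<3\}$. Put $s=q$ if $q<p$ and $s=1$ if $q=p$. We claim that
\begin{equation}\label{app}
\|\F-aK\|_{L^s(A')}+\bigl\|I-M|x|^{1-n}\bigr\|_{L^s(A')}\le c\,E .
\end{equation}
For each of the kernels $k=K$ and $k=|x|^{1-n}$,
$$\bigl\|k(\cdot-z)-(1+|z|)^{1-n}k\bigr\|_{L^s(A')}\le c\,|z|\,(1+|z|)^{-n}.$$
This follows from the mean value theorem for $|z|\le1/6$, from $(n-1)s<n$ for $1/6\le|z|\le6$, and from the size of $k$ for $|z|\ge6$. Minkowski's inequality gives (\ref{app}) with $a_0$ in place of $a$.

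For $n\ge3$ we must also check that $|a_0-a|\le cE$. We integrate by parts as in \cite{BM}, \cite{BVS}. The entries $w_{ij}$ of $\cu\F$ satisfy
$$\partial_lw_{ij}+\partial_iw_{jl}+\partial_jw_{li}=0 .$$
Choose $l\notin\{i,j\}$ and test this identity with $z_l\,\zeta_0(z)$, where $\zeta_0\in C_0^\infty(B_2)$ and $\zeta_0=1$ on $B_1$. We find
$$\Bigl|\int\zeta_0\,dw_{ij}\Bigr|\le c\,|\mu|(B_2\setminus B_1)\le c\,E .$$
Since $|\zeta_0(z)-(1+|z|)^{1-n}|\le c|z|(1+|z|)^{-n}$, the skew-symmetric part of $a_0$ is $O(E)$, and (\ref{app}) is proved. In particular, $\|\F\|_{L^q(A)}\le cM$ for $q<p$.

Put $\Psi_a(\xi)=\Phi(\xi)\tau(|\xi|/|a|)$ if $a\ne0$, and $\Psi_0=0$. We show next that
\begin{equation}\label{trunc}
\Bigl|\int_H\chi_q\bigl(\Psi_a(\F)-\Phi(aK)\bigr)dx\Bigr|\le c\,(\ell+1)\,EM^{q-1},
\end{equation}
where $H=\R^n$ and $\ell=0$ in case $(i)$. We may assume that $a\ne0$. The measure associated with the field $a^{-1}\F$ is $a^{-1}\mu$. This is clear for scalar $a$. For $n=2$ it follows from the complex form $2\pi\mu=(\partial_1-i\partial_2)(F_1+iF_2)$, in which $a$ acts as a complex number. Take $\zeta\in C_0^\infty(A')$ equal to $1$ on $A$. If $\cu\F\ne0$, put
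$$\h=\zeta\,(a^{-1}\F-K).$$
If $\cu\F=0$, then $a^{-1}\F-K=\nabla v$ with $v\in W^{1,1}_{\rm loc}$. In this case we normalize $v$ by $\int_{A'}v\,dx=0$ and put $\h=\nabla(\zeta v)$. The divergence and curl of $K$ vanish on $A'$. Hence, using Poincar\'e's inequality in the second case,
$$[\h]\le c\,|a|^{-1}\bigl(|\mu|(A')+\|\F-aK\|_{L^1(A')}\bigr)\le c\,E/|a| .$$
On $A$ we have $\F=a(K+\h)$. Lemma 3, applied to the function $\xi\mapsto|a|^{-q}\Phi(a\xi)$, bounds the left-hand side of (\ref{trunc}) by $c(\ell+1)E|a|^{q-1}$. This proves (\ref{trunc}).

At the points of $A$ where $\Phi(\F)\ne\Psi_a(\F)$, we have $|\F|\ge2^n|a|\ge2|aK|$, and so
\begin{equation}\label{large}
|\F|\le2\,|\F-aK| .
\end{equation}
If $q<p$, then (\ref{app}) and (\ref{large}) give
$$\int_A|\Phi(\F)-\Psi_a(\F)|\,dx\le c\,E^q\le c\,EM^{q-1},$$
and (\ref{L1a}) follows from (\ref{trunc}).

Let $q=p$. We have $p\le2$ and $|\F|\le I$. Also $I\ge2^{1-n}M$ on $A$, because $|x-z|\le2(1+|z|)$ there. By (\ref{large}) and the bound $|\Psi_a|\le cM^p$, almost everywhere on $A$
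\begin{eqnarray*}
I^{-1}\,|\Phi(\F)-\Psi_a(\F)|&\le&2\,|\F-aK|\,I^{p-2}\ \le\ c\,|\F-aK|\,M^{p-2},\\[4pt]
|\Psi_a(\F)|\,\Bigl|\frac1{|x|^{n-1}I}-\frac1M\Bigr|&\le&c\,\bigl|I-M|x|^{1-n}\bigr|\,M^{p-2}.
\end{eqnarray*}
In view of (\ref{app}), the integral in (\ref{L1b}) equals
$$\frac1M\int_G\chi\bigl(\Psi_a(\F)-\Phi(aK)\bigr)dx+O(EM^{p-2}).$$
Replacing $G$ by $H$ changes this by at most $c\,|A\cap(G\triangle H)|\,M^{p-1}$. Now (\ref{trunc}) gives (\ref{L1b}). $\square$

\section{Inequality for scalar functions on domains}

In this section $q=p$. By a {\it Dini domain} we mean a bounded $C^1$ domain whose boundary is given locally by functions whose gradients have a modulus of continuity $\varkappa$ with $\int_0^1\varkappa(r)\,dr/r<\infty$. We call a set {\it piecewise smooth} if it has interior points and is obtained from finitely many half-spaces and Dini domains by unions, intersections and complements. Polyhedra are examples. We consider the inequality
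\begin{equation}\label{dom}
\Bigl|\int_\Omega\Phi(\nabla u)\,dx\Bigr|\le C\,\|\Delta u\|^p\qquad\hbox{for all }u\hbox{ with }\nabla u\in\V\cap L^p(\Omega),
\end{equation}
absolute convergence of the integral being part of the assertion. The point mass test of \cite{LZ2} involves the quantity
$$T=\sup\Bigl|\int_{\Omega\cap\{\rho<|x-y|<R\}}\Phi\bigl(\pm K(x-y)\bigr)dx\Bigr|,$$
where the supremum is over $y\in\R^n$, $0<\rho<R<\infty$, and both signs.

\medskip

{\bf Theorem 2.} {\it Let $\Omega$ be piecewise smooth and let $\Phi$ be a Borel function, positively homogeneous of degree $p$. Inequality $(\ref{dom})$ holds if and only if $\Phi$ is bounded on $\Sp$ and $T<\infty$. One can take $C=c\,T+c(\Omega)\sup_{\Sp}|\Phi|$.}

\medskip

{\bf Proof.} Suppose that (\ref{dom}) holds. The support of any compactly supported $u$ can be moved into $\Omega$ by a translation and a dilation, and (\ref{main}) with $q=p$ is invariant under these operations. Thus $\Phi$ is bounded by Theorem 1 $(ii)$. Next take $\nabla u=\pm\psi(|x-y|)K(x-y)$, where $\psi\in C_0^\infty(\rho/2,2R)$ increases to $1$, equals $1$ on $[\rho,R]$, and then decreases. This gives $T\le c\,(C+\sup_{\Sp}|\Phi|)$.

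To prove sufficiency, let $|\Phi|\le1$ on $\Sp$, and let $\Omega$ be built from the sets $\Omega^1,\ldots,\Omega^\ell$. We first find $\ell$-cones $H(y,r)$ such that
\begin{equation}\label{flat}
|A\cap(\Omega_{y,r}\triangle H(y,r))|\le b(y,r),\qquad\sup_y\int_0^\infty b(y,r)\,\frac{dr}r\le c(\Omega).
\end{equation}
Let $\Omega^j$ be a Dini domain, let $y^*$ be a point of $\partial\Omega^j$ nearest to $y$, and let $d=|y-y^*|$. Fix a small $r_0$ depending only on $\Omega^j$. For $r\le d/2$, the set $\Omega^j_{y,r}$ coincides on $A$ with $H^j=\emptyset$ or $H^j=\R^n$. For $d/2<r<r_0$, take $H^j=\{x\cdot\nu>0\}$, where $\nu$ is the inner normal at $y^*$. Since $y+rA\subset y^*+B_{4r}$,
$$|A\cap(\Omega^j_{y,r}\triangle H^j)|\le c(\Omega)\bigl(d/r+\varkappa(4r)\bigr).$$
For the remaining $r$, take $H^j=\emptyset$, with an error at most $|\Omega^j|r^{-n}$. If $\Omega^j$ is a half-space, the same choices work with $r_0=\infty$ and $\varkappa=0$. These errors are integrable with respect to $dr/r$, uniformly in $y$. We get (\ref{flat}) by forming $H(y,r)$ from the sets $H^j$ in the same way as $\Omega$ is formed from the $\Omega^j$.

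We apply (\ref{fub}) to $\F=\nabla u\ne0$ and fix $y$. The matrix $a$ is now a real number. By Lemma 1 $(ii)$,
\begin{equation}\label{J}
\bigl|J-\alpha_+t_+-\alpha_-t_-\bigr|\le c\,(\ell+1)EM^{p-2}+c\,b\,M^{p-1},
\end{equation}
where
$$\alpha_\pm(r)=\frac{(\max\{\pm a,0\})^p}M,\qquad t_\pm(r)=\int_{\Omega_{y,r}}\chi\,\Phi(\pm K)\,dx .$$
By (\ref{sum}) and (\ref{flat}), the integral of the right-hand side of (\ref{J}) with respect to $dr/r$ is at most $c(\Omega)\|\mu\|^{p-1}$.

The functions $\Phi(\pm K)$ are homogeneous of degree $-n$. Comparing the smooth and sharp cut-offs as in the proof of (\ref{ann}), we have
\begin{equation}\label{cut}
\Bigl|\int_\rho^Rt_\pm\,\frac{dr}r-\int_{\Omega\cap\{\rho<|x-y|<R\}}\Phi\bigl(\pm K(x-y)\bigr)dx\Bigr|\le c .
\end{equation}
By (\ref{der}) and $|a|\le M$,
$$0\le\alpha_\pm\le\|\mu\|^{p-1},\qquad\int_0^\infty|\alpha_\pm'|\,dr\le(p+1)\int_0^\infty M^{p-2}\,\partial_rM\,dr\le c\,\|\mu\|^{p-1}.$$
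Integration by parts now gives
$$\Bigl|\int_\rho^R\alpha_\pm t_\pm\,\frac{dr}r\Bigr|\le c\,(T+1)\,\|\mu\|^{p-1}$$
for all $\rho<R$. Hence the inner integral in (\ref{fub}) has modulus at most $(cT+c(\Omega))\|\mu\|^{p-1}$ for $|\mu|$-almost every $y$. Integrating in $y$, we obtain (\ref{dom}). $\square$

\medskip

For Lipschitz $\Phi$ and $C^{1,\beta}$ domains, the next statement is due to Stolyarov \cite{S2}.

\medskip

{\bf Corollary 1.} {\it Let $\Omega$ be a Dini domain and let $\Phi$ be a Borel function, positively homogeneous of degree $p$. Inequality $(\ref{dom})$ holds if and only if $\Phi$ is bounded on $\Sp$ and
\begin{equation}\label{hemi}
\int_{\omega\cdot\theta>0}\Phi(\omega)\,d\omega=0\qquad\hbox{for all }\theta\in\Sp .
\end{equation}
The same two conditions are necessary and sufficient for $(\ref{maz})$ with $q=p$ to hold for all $u$ with $\nabla u\in\V\cap L^p_{\rm loc}$.}

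\smallskip

{\bf Proof.} If (\ref{hemi}) holds, then $\int_H\chi\,\Phi(\pm K)\,dx=0$ for each of the sets $H=H(y,r)$ above. Thus $|t_\pm|\le c\,b\,\sup_{\Sp}|\Phi|$, and $T<\infty$ by (\ref{flat}) and (\ref{cut}).

Conversely, let $\Phi$ be bounded on $\Sp$ and $T<\infty$. Let $y$ minimize $x\cdot\theta$ on $\overline\Omega$, so that $\theta$ is the inner normal at $y$. The integral of $\Phi$ over $\{\omega\in\Sp:y+r\omega\in\Omega\}$ tends to the left-hand side of (\ref{hemi}) as $r\to0$. Its integrals with respect to $dr/r$ are bounded by $T$, so the limit is zero.

The last assertion follows because, by dilation, the best constant for $\Omega=B_R$ does not depend on $R$. $\square$

\section{Inequalities involving the direction of a field}

{\bf Corollary 2.} {\it Inequality $(\ref{equi})$ holds for all $\F\in\V\cap L^p$ and all Borel sets $\Sigma\subset\Sp$. In particular, if $|\Sigma|>0$ and $\F/|\F|\notin\Sigma$ almost everywhere on $\{\F\ne0\}$, then}
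\begin{equation}\label{omit}
\int|\F|^p\,dx\le\frac c{|\Sigma|}\,[\F]^p .
\end{equation}

\smallskip

{\bf Proof.} Apply Theorem 1 with $q=p$ to the function $\Phi$ equal to ${\bf 1}_\Sigma-|\Sigma|/|\Sp|$ on the sphere. $\square$

\medskip

{\bf Remark 2.} The set $\Sigma$ in (\ref{omit}) need not have interior points. The order $|\Sigma|^{-1}$ of the constant is sharp. To see this, let $\Sigma$ be an open cap of small radius $\varepsilon$. Let $\Theta(\omega)=\omega$ outside $\Sigma$, and let $\Theta$ be equal on $\Sigma$ to a fixed boundary point of the cap. With $\psi$ as in the proof of Theorem 1 $(ii)$, the field
$$\F(x)=\psi(|x|)\,|x|^{1-n}\,\Theta(x/|x|)$$
omits the directions in $\Sigma$. The norm of $\Theta(\omega)-\omega$ in $BV(\Sp)$ is $O(\varepsilon^{n-1})$, whence $[\F]\le c\,(1+\varepsilon^{n-1}\log L)$. On the other hand, $\int|\F|^pdx\ge|\Sp|\log L$. It remains to take $\log L=\varepsilon^{1-n}$.

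\medskip

{\bf Remark 3.} Theorem 1 does not extend to the general kernels of \cite{LZ2}, where counterexamples to several relaxations of the hypotheses are given. Here is an elementary example for the Jacobi matrix of ${\bf u}=(u_1,u_2)$. Let $\phi$ be a concave modulus of continuity with $\phi(t)/t\to\infty$ as $t\to0$. For $\xi=(\xi_1,\xi_2)\in\R^n\times\R^n$, put
$$\Phi(\xi)=|\xi|^q\,\phi\bigl(|\xi_1\wedge\xi_2|/|\xi|^2\bigr).$$
This function vanishes on matrices of rank one, and hence on the gradient of the potential of any vector point mass. Choose a nonradial $v\in C_0^\infty(A)$ and define $u_1,u_2\in C_0^\infty$ by
$$\nabla u_1=\psi(|x|)K(x),\qquad u_2(x)=\frac1k\sum_{j=1}^k4^{j(2-n)}v(4^{-j}x),$$
where $\psi$ is as above with $L=4^{k+1}$. Then $\|\Delta{\bf u}\|$ is bounded independently of $k$. Each of the $k$ disjoint annuli $4^jA$ contributes at least $c_1\phi(c_1/k)$ to the integral of the nonnegative function $\Phi(D{\bf u})|x|^{n(q-1)-q}$, with $c_1>0$ independent of $k$. The integral therefore tends to infinity with $k$. Thus, for two scalar functions in place of one, the Lipschitz condition cannot be replaced by the modulus of continuity $\phi$.

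\end{document}
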